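\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ART}{\mathrm{ART}}

\title{An infinite binary word with one cube\\ avoiding abelian $(4-\varepsilon)$-powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for some $\varepsilon>0$, there is an infinite binary word that has no abelian power of exponent at least $4-\varepsilon$ and whose only ordinary cube is $000$. In particular, the abelian repetition threshold of the binary alphabet is less than $4$. Exponentially many words of length $n$ have both properties, and $\Omega(1.172^n)$ have the first. The proofs do not use a computer.
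\end{abstract}

\section{Introduction}

Words are \emph{abelian equivalent} when each letter occurs equally often in them. An \emph{abelian $k$-power} is a concatenation $x_1\cdots x_k$ of nonempty abelian equivalent words, and its \emph{period} is $|x_1|$. If $y$ is abelian equivalent to a proper prefix of $x_1$, then $x_1\cdots x_ky$ is an \emph{abelian power of exponent} $k+|y|/|x_1|$. A word is \emph{abelian $\beta$-power-free} if none of its factors is an abelian power of exponent at least $\beta$. The \emph{abelian repetition threshold} $\ART(n)$ is the infimum of the numbers $\beta$ for which such an infinite word exists on $n$ letters. These are the ``strong'' abelian powers of Samsonov and Shur~\cite{SS12}, also used in~\cite{PS22}.

Dekking~\cite{Dek79} proved that abelian $4$-powers can be avoided on two letters, so that $\ART(2)\le4$. Currie, Mol, Rampersad, and Shallit~\cite{CMRS} strengthened this theorem with respect to ordinary powers. With the help of a computer, they found an abelian $4$-power-free infinite binary word of critical exponent $3$, that is, one that contains cubes $xxx$ but no ordinary power of larger exponent. They also found that cubes cannot be avoided altogether: a binary word with no cube and no abelian $4$-power has length at most $39$.

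This leaves room for improvement in two places: the number of cubes, and the abelian exponent $4$ itself. Samsonov and Shur~\cite{SS12} conjectured that $\ART(2)=11/3$, while the experiments of Petrova and Shur~\cite{PS22} led them to conjecture that $\ART(2)>11/3$. Upper bounds below $2$ are known on larger alphabets~\cite{CC99,CR24}, but to our knowledge Dekking's bound $\ART(2)\le4$ has not been improved. Our first theorem lowers the abelian exponent and, in the same word, attains the least possible number of cubes.

\begin{theorem}\label{thm:main}
For some $\varepsilon>0$ there is an abelian $(4-\varepsilon)$-power-free infinite binary word whose only cube is $000$. Moreover, the number of binary words of length $n$ with these two properties grows exponentially. In particular, $\ART(2)<4$.
\end{theorem}

Such a word has critical exponent $3$, so Theorem~\ref{thm:main} contains the first theorem of~\cite{CMRS}. The second theorem of that paper, which improves on Currie~\cite{Cur04}, says that $\Omega(1.172^n)$ binary words of length $n$ avoid abelian $4$-powers. We obtain the same count below exponent $4$.

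\begin{theorem}\label{thm:count}
For some $\varepsilon>0$, the number of abelian $(4-\varepsilon)$-power-free binary words of length $n$ is $\Omega(1.172^n)$.
\end{theorem}

The difficulty is that the usual way of excluding abelian $4$-powers rests on congruences, and these give no information once the fourth block is slightly shortened. We therefore treat short and long periods by different means. In Section~\ref{sec:trans} we use congruences to remove the abelian $4$-powers of short period from a word, while changing its shape only by a linear map and a bounded error. In Section~\ref{sec:function} we find a shape that stays far from all abelian $4$-powers of long period. This argument is not constructive, and we do not obtain a numerical value for $\varepsilon$.

\section{Removing abelian powers of short period}\label{sec:trans}

For a binary word $u$, let $S(u)$ be its number of $1$'s, and put $\sigma(u)=(|u|,S(u))$. To an infinite binary word $w=w_0w_1\cdots$ we attach three functions of an integer $t\ge0$:
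\[
s_w(t)=S(w_0\cdots w_{t-1}),\qquad
m_w(t)=2s_w(t)+w_t,\qquad
q_w(t)=2m_w(t)+[t\text{ is even}].
\]
Here the bracket is $1$ or $0$ according as the condition holds or fails. The graph of $s_w$ is the \emph{path} $P(w)\subset\Z^2$.

A \emph{progression} of a function consists of five points $p,p+d,\dots,p+4d$ of its graph, where $d=(d_1,d_2)$ and $d_1\ne0$. It is \emph{even} if $d_1$ is even. The abelian $4$-powers in $w$ correspond to the progressions of $s_w$. For such a progression we put $I(d)=d_1-2d_2$. Up to sign, this is the number of $0$'s minus the number of $1$'s in one of the four blocks.

As in Dekking's proof~\cite{Dek79}, we repeatedly use the following remark. If five integers in arithmetic progression miss a residue modulo $5$, then their common difference is divisible by $5$. Consequently, if the difference is even and they miss one of the five residues modulo $10$ of their own parity, then they are congruent modulo $10$.

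A \emph{transducer} $\varphi$ has finitely many states and starts in state $0$. When it reads the letter $a$ in state $r$, it writes a nonempty \emph{block} $\varphi_r(a)$ and moves to a state $r'$. We call $\varphi$ \emph{linear} if there are an invertible real matrix $M$ and vectors $o_r$, with $o_0=(0,0)$, such that every transition satisfies
\[
\sigma(\varphi_r(a))=M\sigma(a)+o_{r'}-o_r.
\]
If the input has then reached the point $p\in P(w)$ in state $r$, the output has reached $Mp+o_r$.

A \emph{place} is a position in one of the blocks $\varphi_r(a)$, given by a factorization $\varphi_r(a)=uv$ with $v$ nonempty. Its number is $|u|$. A point of $P(\varphi(w))$ at this place can be written as $Mp+o$, with $p\in P(w)$, in two ways:
\begin{equation}\label{eq:offset}
o=o_r+\sigma(u)\quad\text{(from the start)},\qquad
o=o_{r'}-\sigma(v)\quad\text{(from the end)}.
\end{equation}
Two places are \emph{aligned} if they have the same $r$ and $u$, or the same $r'$ and $v$.

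\begin{lemma}\label{lem:descent}
Suppose that five points of the plane, in arithmetic progression with difference $d\ne0$, have the form $Mp_j+o$ with $p_j\in P(w)$ and a common vector $o$. Then $s_w$ has a progression with difference $M^{-1}d$. This applies in particular to a progression of $s_{\varphi(w)}$ whose points lie at one place or at two aligned places.
\end{lemma}

\begin{proof}
We have $p_{j+1}-p_j=M^{-1}d\neq0$. The last assertion follows from~\eqref{eq:offset}.
\end{proof}

We use three linear transducers. The first is
\[
\tau(w)=w_0w_0C_0\,w_1w_1C_1\cdots,\qquad
C_i=\begin{cases}011000110,&i\text{ even},\\100111001,&i\text{ odd}.\end{cases}
\]
Its state is the parity of $i$, and it has $M(T,S)=(11T,\frac92T+2S)$ and $o_1=(0,-\frac12)$. The words $C_i$ are taken from the morphism $g$ of~\cite{CMRS}. The proof below explains them by quadratic residues modulo $11$, a device familiar from lower bounds for van der Waerden numbers~\cite{Rab79}.

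\begin{lemma}\label{lem:tau}
If $s_w$ has no even progression and $q_w$ has no progression, then $\tau(w)$ avoids abelian $4$-powers.
\end{lemma}

\begin{proof}
Write $s=s_{\tau(w)}$. For $n$ prime to $11$, let $\chi(n)$ be $0$ if $n$ is a square modulo $11$, and $1$ otherwise. The values $\chi(1),\dots,\chi(10)$ are $0,1,0,0,0,1,1,1,0,1$. For $t\not\equiv1\pmod{11}$ we have
\begin{equation}\label{eq:parity}
s(t)\equiv\chi(t-1)+\frac{(t-1)(t-2)}2\pmod2.
\end{equation}
This can be read from $C_0$ and $C_1$ when $t<22$, and both sides change parity when $t$ increases by $22$.

Let $t_j=t_0+jd_1$, for $0\le j\le4$, be the first coordinates of a progression of $s$. Suppose that $11\nmid d_1$. At most one $t_j$ is $1$ modulo $11$, and we choose $c=\chi(0)$ so that~\eqref{eq:parity} holds there too. Taking second differences gives
\[
\chi(t_j-1)+\chi(t_{j+2}-1)\equiv d_1\pmod2\qquad(j=0,1,2).
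\]
Multiplying the argument by a unit modulo $11$ adds a constant to $\chi$ modulo $2$, apart from the arbitrary value $c$. So, for some $c$, the cyclic sequence $\chi(n)+\chi(n+2)$ has three consecutive terms equal modulo $2$. But for $n=1,\dots,11$ this sequence is
\[
0,\ 1,\ 0,\ 1,\ 1,\ 0,\ 1,\ 0,\ c,\ 1,\ c+1,
\]
a contradiction. Hence $11\mid d_1$.

If $t_0\not\equiv1\pmod{11}$, then second differences in~\eqref{eq:parity} show that $d_1$ is even. The five points therefore lie in blocks of the same state, at places of the same number, and this number is not $1$. Such places are aligned, so Lemma~\ref{lem:descent} gives an even progression of $s_w$. If $t_0\equiv1\pmod{11}$, then the identity $2s(11i+1)=q_w(i)+9i-1$ gives a progression of $q_w$. Both are excluded.
\end{proof}

The second transducer, $\mu$, also has as its state the parity of the number of letters read. Its blocks are shown in Table~\ref{tab:mu}. It is linear, with $M(T,S)=(7T+4S,\frac52T+5S)$ and $o_1=(0,-\frac12)$.

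\begin{table}[ht]
\[
\begin{array}{l|ccccccccccc}
\text{place}&0&1&2&3&4&5&6&7&8&9&10\\\hline
\mu_0(0)&1&1&0&0&0&0&0\\
z&0&1&2&3&4&5&6\\
q&3&6&9&8&9&8&9\\\hline
\mu_0(1)&1&1&0&1&1&1&1&1&0&0&0\\
z&0&1&2&3&4&5&2&3&4&5&6\\
q&3&6&9&10&15&18&3&6&9&8&9\\\hline
\mu_1(0)&1&1&1&0&0&0&0\\
z&7&8&9&6&7&8&9\\
q&10&15&18&1&0&1&0\\\hline
\mu_1(1)&1&1&1&1&1&0&1&1&1&0&0\\
z&7&8&9&6&7&8&9&0&1&8&9\\
q&10&15&18&3&6&9&10&15&18&1&0
\end{array}
\]
\caption{The blocks of $\mu$, with $z=t-4\lfloor s/5\rfloor$ modulo $10$ and $q$ modulo $20$.}
\label{tab:mu}
\end{table}

\begin{lemma}\label{lem:mu}
If neither $s_w$ nor $m_w$ has an even progression, then $s_{\mu(w)}$ has no even progression and $q_{\mu(w)}$ has no progression.
\end{lemma}

\begin{proof}
Write $s=s_{\mu(w)}$, $q=q_{\mu(w)}$ and $z=t-4\lfloor s/5\rfloor$. Modulo the lattice generated by $(10,0)$ and $(4,5)$, blocks of state $0$ start at $(0,0)$ and blocks of state $1$ start at $(7,2)$. Hence $z\bmod10$ and $q\bmod20$ depend only on the place. They are listed in Table~\ref{tab:mu}. Note that $z\equiv t\pmod2$ and $s=\lfloor q/4\rfloor$. The table shows that the following values of $z$ occur.
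\[
\begin{array}{c|ccccc}
s\bmod5&0&1&2&3&4\\\hline
t\text{ even}&0,2,6,8&\text{none}&2,4,6,8&0,4,8&\text{none}\\
t\text{ odd}&7,9&1,3,7&3,5,7,9&\text{none}&1,5,9
\end{array}
\]

Consider an even progression of $s$. Each row above misses a residue of $s$, so $5\mid d_2$. Along the progression, $z$ is then an arithmetic progression with even difference. Each cell has at most four entries, so $z$ is constant modulo $10$. Distinct places have the same pair $(z\bmod10,\,s\bmod5)$ only in the following cases: the first four places of the two blocks of a state, the last three places of the blocks of state $0$, and the last two of state $1$. In each case the two places are aligned. So $s_w$ has a progression with difference $D=M^{-1}d$. It is even, because $d_1=7D_1+4D_2$. This proves the first assertion.

Now consider a progression of $q$. Since $q\equiv t+1\pmod2$, we have $d_1\equiv d_2\pmod2$. The residues of $q$ modulo $20$ are
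\[
0,\ 1,\ 3,\ 6,\ 8,\ 9,\ 10,\ 15,\ 18.
\]
None is $2$ modulo $5$, so $5\mid d_2$. If $d_2$ were odd, all four residues in one class modulo $5$ would occur, but $4,5,11,13$ are absent. Thus $10\mid d_2$ and $d_1$ is even. If $20\mid d_2$, then we get an even progression of $s=\lfloor q/4\rfloor$, which we have excluded. So $q\bmod20$ alternates between $0$ and $10$, or between $8$ and $18$.

Along the progression, $z'=t-2\lfloor q/10\rfloor$ is an arithmetic progression with even difference. It equals $z$ or $z-2$ according as $q\bmod20$ is less than $10$ or not, so its values modulo $10$ are as follows.
\[
\begin{array}{c|cc|cc}
q\bmod20&0&10&8&18\\\hline
z'\bmod10&7,9&1,5,7&3,5&3,7,9
\end{array}
\]
The first pair of cells misses $3$ and the second misses $1$. Hence $z'$ is constant modulo $10$, equal to $7$ in the first case and to $3$ in the second.

In the first case the progression alternates between place $4$ of $\mu_1(0)$ and place $6$ of $\mu_1(1)$. If the block is the image of the letter $w_T$, then at either place
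\[
(t,q)=\bigl(7T+2m_w(T)+4,\ 10T+10m_w(T)+10\bigr).
\]
In the second case it alternates between place $3$ of $\mu_0(0)$ and place $5$ of $\mu_0(1)$, where
\[
(t,q)=\bigl(7T+2m_w(T)+3,\ 10T+10m_w(T)+8\bigr).
\]
Both are invertible affine functions of $(T,m_w(T))$, and in each case the parity of $T$ is fixed. So $m_w$ has an even progression, a contradiction.
\end{proof}

The third transducer, $\psi$, has states in $\Z/4\Z$. The letter $0$ raises the state by one, and the letter $1$ lowers it by one. Its blocks are shown in Table~\ref{tab:psi}. It is linear, with $M(T,S)=(5T,\frac54T+\frac52S)$ and
\[
o_1=(0,-\tfrac14),\qquad o_2=(1,-\tfrac12),\qquad o_3=(-2,-\tfrac74).
\]

\begin{table}[ht]
\[
\begin{array}{l|cccccccccc}
t\bmod10&0&1&2&3&4&5&6&7&8&9\\\hline
\psi_0(0)=00001&0&0&0&0&1&&&&&\\
\psi_0(1)=110&1&3&4&&&&&&&\\\hline
\psi_1(0)=000010&4&&&&&2&2&2&2&3\\
\psi_1(1)=10111&&&&&&3&4&5&7&9\\\hline
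\psi_2(0)=00&&4&4&&&&&&&\\
\psi_2(1)=1111&&5&7&9&1&&&&&\\\hline
\psi_3(0)=0000111&&&&4&4&4&4&5&7&9\\
\psi_3(1)=11110010&4&&&5&7&9&1&2&2&3
\end{array}
\]
\caption{The blocks of $\psi$, with $m$ modulo $10$ at each place. The last places of $\psi_1(0)$ and $\psi_3(1)$ wrap around to column $0$.}
\label{tab:psi}
\end{table}

\begin{lemma}\label{lem:psi}
Let $w$ be an infinite binary word.
\begin{enumerate}
\item[(a)] If $s_{\psi(w)}$ has an even progression with difference $d$, then $s_w$ has an even progression whose difference $D$ satisfies $5I(D)=2I(d)$.
\item[(b)] If $m_{\psi(w)}$ has an even progression, then so does $s_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s_{\psi(w)}$ and $m=m_{\psi(w)}$. Modulo $10\Z\times5\Z$, blocks of states $0,1,2,3$ start at $(0,0)$, $(5,1)$, $(1,2)$, $(3,2)$, respectively. So $t$ and $m$ modulo $10$ depend only on the place, as listed in Table~\ref{tab:psi}. Since $s=\lfloor m/2\rfloor$, we can read off the columns in which each residue of $s$ or $m$ modulo $5$ occurs.
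\[
\begin{array}{l|ccccc}
\text{residue}&0&1&2&3&4\\\hline
s,\ t\text{ even}&0,2,4,6&6,8&0,2,4,6&2,4,8&\text{none}\\
s,\ t\text{ odd}&1,3&1,5,7,9&1,3,5,7&\text{none}&3,5,9\\\hline
m,\ t\text{ even}&0,2&0,4,6&2,4,6,8&\text{none}&0,2,4,6\\
m,\ t\text{ odd}&1,3,7&\text{none}&5,7&1,5,9&1,3,5,9
\end{array}
\]
Each row misses a residue, and each cell has at most four entries. Therefore every even progression of $s$ or $m$ has $5\mid d_2$ and $10\mid d_1$.

(a) At most two places lie in a given column with a given value of $s\bmod5$. When there are two, they are either the first places of the two blocks of a state, or corresponding places in the common suffix of the two blocks that lead to a state. (For the target states $0,1,2,3$, these suffixes are $0111$, $1$, $0010$, $0$.) So they are aligned, and $s_w$ has a progression with difference $D=M^{-1}d$. Now $D_1=d_1/5$ is even, and $I(d)=\frac52I(D)$.

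(b) If $d_2$ is even, we get an even progression of $s=\lfloor m/2\rfloor$, and part (a) applies. Otherwise the progression alternates between two entries of one column that differ by $5$. There are five such pairs. For each of them, the points $(t,m/2)$ at both entries have the form $Mp+o$ with $p\in P(w)$ and the same $o$. The table below gives this vector, which is obtained from~\eqref{eq:offset} by adding $(0,\frac12)$ when the letter at the place is $1$.
\[
\begin{array}{c|l|l|c}
\text{column}&\text{first entry}&\text{second entry}&o\\\hline
1&0\text{ in }\psi_0(0),\text{ start}&5\text{ in }\psi_2(1),\text{ start}&(1,0)\\
3&0\text{ in }\psi_0(0),\text{ end}&5\text{ in }\psi_3(1),\text{ start}&(-2,-5/4)\\
3&4\text{ in }\psi_3(0),\text{ start}&9\text{ in }\psi_2(1),\text{ end}&(-2,-7/4)\\
5&4\text{ in }\psi_3(0),\text{ end}&9\text{ in }\psi_3(1),\text{ end}&(-5,-3)\\
8&2\text{ in }\psi_1(0),\psi_3(1),\text{ end}&7\text{ in }\psi_1(1),\psi_3(0),\text{ end}&(-2,-3/2)
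\end{array}
\]
By Lemma~\ref{lem:descent}, $s_w$ has a progression with $D_1=d_1/5$, which is even.
\end{proof}

Each application of $\psi$ doubles the modulus for which abelian $4$-powers must be avoided in the input. This gives the result of the section.

\begin{theorem}\label{thm:transfer}
Let $n\ge0$, and let $w$ be an infinite binary word such that no progression of $s_w$ has $I(d)\equiv0\pmod{2^{n+1}}$. Then $\tau(\mu(\psi^{n+1}(w)))$ avoids abelian $4$-powers.
\end{theorem}

\begin{proof}
Suppose that $s_{\psi^n(w)}$ has an even progression with difference $d$. Then $I(d)$ is even. Applying Lemma~\ref{lem:psi}(a) $n$ times, we find a progression of $s_w$ with $5^nI(D)=2^nI(d)$, contrary to the hypothesis. So there is no such progression. By Lemma~\ref{lem:psi}, the word $\psi^{n+1}(w)$ satisfies the hypothesis of Lemma~\ref{lem:mu}. Its image under $\mu$ then satisfies that of Lemma~\ref{lem:tau}.
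\end{proof}

\section{Avoiding approximate powers of long period}\label{sec:function}

For $f:\R\to\R$, let $\Delta f(x,d)\in\R^3$ be the vector of second differences
\[
f(x+jd)-2f(x+(j+1)d)+f(x+(j+2)d)\qquad(j=0,1,2).
\]
We use the maximum norm. A progression imposes three conditions on the two parameters $x$ and $d$. For a function with H\"older exponent $\frac34$, the vectors $\Delta f(x,d)$ at a given scale form a set of dimension at most $\frac83<3$, which should typically miss the origin. The next proof makes this uniform over all large scales. It follows the pattern of the prevalence arguments of Sauer, Yorke, and Casdagli~\cite{SYC91}.

\begin{lemma}\label{lem:F}
There are constants $c,d_0>0$ and a function $F:\R\to\R$, with $F(0)=0$, such that
\begin{align}
|F(x)-F(y)|&\le\min\bigl(\tfrac18|x-y|,\ |x-y|^{3/4}\bigr)&&\text{for all }x,y,\label{eq:holder}\\
\|\Delta F(x,d)\|&\ge c|d|^{3/4}&&\text{for all }x\text{ and all }|d|\ge d_0.\label{eq:lower}
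\end{align}
\end{lemma}

\begin{proof}
Let $N$ be a positive integer, to be fixed below. Consider arrays $\xi=(\xi_{k,i})$ indexed by $k\in\Z/N\Z$ and $i\in\Z/32\Z$, and let $\Xi$ be the cube of arrays with entries in $[-1,1]$. Let $g_k:\R\to\R$ take the value $\xi_{k,i}$ at each integer $i$ and be affine between consecutive integers. Define
\[
F_\xi(x)=\sum_{k\ge0}2^{3k/4}\bigl(g_k(x/2^k)-g_k(0)\bigr).
\]
For $\xi\in\Xi$, changing $x$ by $\delta$ changes the $k$th term by at most $2^{1+3k/4}\min(1,|\delta|/2^k)$. Summing over $k$, we get
\begin{equation}\label{eq:holder2}
|F_\xi(x+\delta)-F_\xi(x)|=O\bigl(\min(|\delta|,|\delta|^{3/4})\bigr)
\end{equation}
with an absolute constant. For $k\ge0$, $x\in\R$ and $d\in[2,4]$, put
\begin{equation}\label{eq:V}
V_\xi(k,x,d)=2^{-3k/4}\Delta F_\xi(2^kx,2^kd)
=\sum_{l\ge-k}2^{3l/4}\Delta g_{k+l}(x/2^l,d/2^l).
\end{equation}
This is linear in $\xi$. For $\xi\in\Xi$, the $l$th term is both $O(2^{3l/4})$ and $O(2^{-l/4})$.

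\smallskip\noindent\emph{Step 1: a single triple.}
Fix $(k,x,d)$. For $j=0,\dots,4$, the pairs $\{\lfloor x+jd\rfloor,\lfloor x+jd\rfloor+1\}$ are disjoint modulo $32$. For $j=0,1,2$, let $e_j$ be the array with $1$ in the two positions of row $k$ given by the $j$th pair, and $0$ elsewhere. For $\xi=e_0,e_1,e_2$, the term $l=0$ of~\eqref{eq:V} is, respectively,
\[
(1,0,0),\qquad(-2,1,0),\qquad(1,-2,1).
\]
The other terms vanish unless $N\mid l$, and they add up to $O(2^{-N/4})$. We fix $N$ so large that the three vectors $V_{e_j}(k,x,d)$ always have determinant at least $\frac12$. From now on, constants may depend on $N$. By Fubini's theorem, applied to the translates of the span of $e_0,e_1,e_2$,
\begin{equation}\label{eq:volume}
\operatorname{vol}\{\xi\in\Xi:\|V_\xi(k,x,d)\|\le\eta\}=O(\eta^3),
\end{equation}
uniformly in $(k,x,d)$.

\smallskip\noindent\emph{Step 2: a finite list of triples.}
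Let $n\ge1$. We show that every triple with $k\ge4n$ can be replaced by one from a list of $O(n2^{8n})$ triples, in such a way that $V_\xi$ changes by $O(2^{-3n})$ for all $\xi\in\Xi$.

First replace $k$ by the integer in $[4n,4n+N)$ that is congruent to it modulo $N$. This affects only the terms with $l<-4n$, whose sum is $O(2^{-3n})$.

Next write $x=p+u$, where $p$ is a multiple of $32$ and $-16\le u<16$. The $l$th term has period $2^{l+5}$ in $x$. If $2^{12n+5}\mid p$, replace $p$ by $0$. This affects only the terms with $l>12n$, whose sum is $O(2^{-3n})$. Otherwise $p=2^vb$ with $b$ odd and $5\le v<12n+5$, and we reduce $b$ modulo $32$. The terms with $l\le v$ are unchanged, by periodicity. Those with $l>v$ vanish both before and after the change: the five points lie in $(p-32,p+32)$, which contains no multiple of $2^l$, so the relevant function is affine there. This leaves $O(n)$ values of $p$.

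Finally round $u$ and $d$ down to multiples of $2^{-4n}$, leaving $O(2^{8n})$ pairs. By~\eqref{eq:holder2}, this changes $V_\xi$ by $O(2^{-3n})$.

\smallskip\noindent\emph{Step 3: the choice of $\xi$.}
Let $K2^{-3n}$ bound the total change in Step 2, with $K>0$ independent of $n$. By~\eqref{eq:volume}, the arrays for which some listed triple has $\|V_\xi\|\le2K2^{-3n}$ fill a volume $O(n2^{8n}2^{-9n})$. This tends to $0$, so we can fix $n$ and an array $\xi\in\Xi$ outside this set. Then $\|V_\xi(k,x,d)\|\ge K2^{-3n}$ for every triple with $k\ge4n$.

Every real number at least $d_0=2^{4n+1}$ is of the form $2^kd$ with $k\ge4n$ and $d\in[2,4]$. Thus $F_\xi$ satisfies~\eqref{eq:lower} for positive $d$, and also for negative $d$ on reversing the five points. By~\eqref{eq:holder2}, a small positive multiple of $F_\xi$ satisfies~\eqref{eq:holder} as well.
\end{proof}

Fix such a function $F$, and put $G(x)=x/4+F(x)$. For an invertible matrix $M$ and a constant $K$, we say that an infinite binary word $w$ \emph{follows $G$ with data $(M,K)$} if every point $(x,y)$ of $M^{-1}P(w)$ satisfies $|y-G(x)|\le K$.

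\begin{lemma}\label{lem:gap}
For every $(M,K)$ there is an $\varepsilon>0$ with the following property. If $w$ follows $G$ with data $(M,K)$ and avoids abelian $4$-powers, then $w$ is abelian $(4-\varepsilon)$-power-free.
\end{lemma}

\begin{proof}
Let $x_1x_2x_3v$ be an abelian power in $w$, with $|x_1|=d$ and $|v|=d-e$, where $e\ge1$. Its exponent is $4-e/d$, so it suffices to prove that $d=O(e)$, with a constant that depends only on $M$, $K$ and $F$.

Let the factor start at $p\in P(w)$, and write
\[
M^{-1}p=(x,y),\qquad M^{-1}\sigma(x_1)=(\lambda,\nu),\qquad M^{-1}\sigma(v)=(\lambda',\nu').
\]
The points $p+j\sigma(x_1)$, for $0\le j\le3$, lie on $P(w)$. Hence $G(x+j\lambda)=y+j\nu+O(1)$ for these $j$, and the first two coordinates of $\Delta F(x,\lambda)$ are $O(1)$. Also $\nu=O(1+|\lambda|)$, and so $d=O(1+|\lambda|)$.

Since $v$ is abelian equivalent to a prefix of $x_1$, both $p+\sigma(v)$ and $p+3\sigma(x_1)+\sigma(v)$ lie on $P(w)$. Therefore $G(x+\lambda')-G(x)$ and $G(x+3\lambda+\lambda')-G(x+3\lambda)$ both equal $\nu'+O(1)$. Subtracting, we obtain
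\[
F(x+3\lambda+\lambda')-F(x+3\lambda)-F(x+\lambda')+F(x)=O(1).
\]
As $\lambda-\lambda'=O(e)$, inequality~\eqref{eq:holder} now gives
\[
F(x+4\lambda)-F(x+3\lambda)-F(x+\lambda)+F(x)=O(e^{3/4}).
\]
The left side is the sum of the three coordinates of $\Delta F(x,\lambda)$. Thus $\|\Delta F(x,\lambda)\|=O(e^{3/4})$. By~\eqref{eq:lower}, either $|\lambda|<d_0$ or $\lambda=O(e)$. In both cases $d=O(e)$.
\end{proof}

\section{The construction for Theorem~\ref{thm:main}}

We first combine the two preceding sections. Suppose that $w$ follows $G$ with data $(M,K)$, and that $\varphi$ is a linear transducer with matrix $M'$. Every point of $P(\varphi(w))$ is within a bounded distance of $M'P(w)$, and $G$ is Lipschitz. So $\varphi(w)$ follows $G$ with data $(M'M,K')$, where $K'$ depends only on $M$, $K$ and $\varphi$.

\begin{theorem}\label{thm:base}
There is an infinite binary word $\mathbf w$ that avoids abelian $4$-powers and follows $G$.
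\end{theorem}

\begin{proof}
By~\eqref{eq:holder}, we have $\frac18\le G(t+1)-G(t)\le\frac38$. So there is a binary word $w$ with $s_w(t)=\lfloor G(t)\rfloor$, and it follows $G$. If $s_w$ has a progression with difference $d$, starting at time $t$, then $\|\Delta F(t,d_1)\|<2$. By~\eqref{eq:lower}, we can choose $n$ so that all these progressions have $|d_1|<2^{n+1}$.

Suppose that one of them, with $d_1>0$, has $I(d)\equiv0\pmod{2^{n+1}}$. Since $|I(d)|\le d_1$, we have $I(d)=0$, and so $d_1\ge2$. Then $w$ has a factor of length $4d_1$ with exactly $2d_1$ ones. But every factor of that length has fewer than $\frac32d_1+1\le2d_1$ ones. Hence Theorem~\ref{thm:transfer} applies, and we may take $\mathbf w=\tau(\mu(\psi^{n+1}(w)))$.
\end{proof}

To control ordinary cubes we use two multi-valued substitutions, in the notation of~\cite{CMRS}:
\begin{align*}
\theta_0(0)&=\{0001\},&\theta_1(0)&=\{011,101\},\\
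\theta_0(1)&=\{011,101\},&\theta_1(1)&=\{0001\}.
\end{align*}
A word of $\theta_i(w)$ is obtained by choosing an image independently for each letter of $w$. Currie~\cite{Cur04} proved that if $w$ avoids abelian $4$-powers, then so does every word of $\theta_0(w)$. Exchanging the letters of $w$ gives the same statement for $\theta_1$. Dekking's morphism $h$, with $h(0)=0001$ and $h(1)=011$, satisfies $h(w)\in\theta_0(w)$.

\begin{lemma}\label{lem:theta}
Let $\Theta$ be a composition of copies of $\theta_0$ and $\theta_1$. There is an $\varepsilon>0$ such that every word of $\Theta(\mathbf w)$ is abelian $(4-\varepsilon)$-power-free.
\end{lemma}

\begin{proof}
These words avoid abelian $4$-powers by Currie's theorem. Whatever choices are made, $\theta_0$ and $\theta_1$ act on $\sigma$ by the invertible linear maps $(T,S)\mapsto(4T-S,T+S)$ and $(T,S)\mapsto(3T+S,2T-S)$. As for transducers, it follows that all words of $\Theta(\mathbf w)$ follow $G$ with the same data. Now apply Lemma~\ref{lem:gap}.
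\end{proof}

Define four blocks by
\begin{align*}
A_0&=101\,011\,011\,0001,&B_0&=011\,0001\,0001,\\
A_1&=101\,101\,011\,0001,&B_1&=101\,0001\,0001.
\end{align*}
Let $t_0t_1\cdots$ be the Thue--Morse word. It is overlap-free, meaning that a factor with period $k$ has length at most $2k$~\cite{Thu12}. For an infinite binary word $v$, put $\zeta(v)=Z_0Z_1\cdots$, where $Z_i=A_{t_i}$ if $v_i=0$ and $Z_i=B_{t_i}$ if $v_i=1$. Then $\zeta(v)\in\theta_1(h(v))$.

\begin{lemma}\label{lem:cubes}
If $v$ does not contain $111$, then the only cube in $\zeta(v)$ is $000$.
\end{lemma}

\begin{proof}
In $\zeta(v)$, the factor $000$ occurs only at the start of the displayed pieces $0001$. Such a piece is followed by $00$ inside a block, and by $01$ or $10$ at the end of a block. So the words $000101$ and $000110$, which we call \emph{markers}, occur exactly at the boundaries between blocks. Suppose that $u=xxx\neq000$ is a factor of $\zeta(v)$, and put $p=|x|\geq1$.

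\smallskip\noindent\emph{Case 1: $u$ does not contain $000$.}
Then $u$ is a factor of one of the words
\[
00100,\quad00101100,\quad00110100,\quad00110101101100,\quad00110110101100,
\]
all of which are cube-free.

\smallskip\noindent\emph{Case 2: $u$ contains $000$ but no marker.}
Since $0000$ does not occur, we have $p\ge4$, and $u$ contains two occurrences of $000$ at distance $p$. With no marker between them, they lie in a single block $B_i$, so $p=4$. The factor $00010001$ of this block is preceded by $011$ or $101$, and followed by $01$ or $10$. Its period $4$ therefore extends by at most two letters to the left and one to the right. This gives $12=|u|\le11$, which is absurd.

\smallskip\noindent\emph{Case 3: $u$ contains a marker.}
A marker has no period less than $5$, so $p\ge5$ and $u$ contains two markers at distance $p$. The boundaries that they mark enclose $k\ge1$ whole blocks of total length $p$. Extend these to a maximal run $Z_a\cdots Z_{b-1}$ that has period $k$ as a sequence of blocks. Then $t_a\cdots t_{b-1}$ has period $k$, so the run has at most $2k$ blocks and length at most $2p$.

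Two distinct blocks have a common prefix of length at most $4$. Their longest common suffix has length $8$ for $A_0,A_1$, length $9$ for $B_0,B_1$, and length $5$ for $A_i,B_j$. By maximality, $u$ extends beyond the run by at most $9$ letters on the left and $4$ on the right. Hence $3p\le2p+13$. Blocks have length $11$ or $13$, so $k=1$ and the run consists of two equal blocks. If they have length $13$, then $39=|u|\le8+26+4$, which is false. If they have length $11$, then the preceding block, if there is one, is some $A_i$, because $v$ avoids $111$. Then $33=|u|\le5+22+4$, which is also false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y\in\theta_0(\mathbf w)$. The word $h(y)$ does not contain $111$, so by Lemma~\ref{lem:cubes} the only cube in $\zeta(h(y))$ is $000$. This word belongs to $\theta_1(\theta_0^3(\mathbf w))$. By Lemma~\ref{lem:theta}, it is abelian $(4-\varepsilon)$-power-free for some $\varepsilon>0$ independent of $y$.

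Both $\{A_0,A_1,B_0,B_1\}$ and $\{0001,011\}$ are prefix codes. So the first $n$ letters of $\zeta(h(y))$ determine the first $\lfloor n/52\rfloor$ letters of $y$. Since $\mathbf w$ avoids $0000$, the words of $\theta_0(\mathbf w)$ have at least $2^{\lfloor\ell/16\rfloor}$ distinct prefixes of length $\ell$. The number of prefixes of length $n$ of the words $\zeta(h(y))$ therefore grows exponentially.
\end{proof}

\section{The construction for Theorem~\ref{thm:count}}

We apply to $\mathbf w$ the substitution $\Theta=\theta_1\circ\theta_0\circ\theta_1^4$, which was found in~\cite{CMRS}, where it is called $\theta_{111101}$. The count can be done by hand.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Consider a set of $2^e$ words, each with $n_0$ zeros and $n_1$ ones. Since $\{0001,011,101\}$ is a prefix code, distinct words or distinct choices give distinct images. So $\theta_0$ and $\theta_1$ change the triple $(n_0,n_1,e)$ to
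\[
(3n_0+n_1,\ n_0+2n_1,\ e+n_1)\quad\text{and}\quad(n_0+3n_1,\ 2n_0+n_1,\ e+n_0),
\]
respectively. Starting from a single letter, we obtain the following triples.
\[
\begin{array}{c|ccc}
\text{letter}&\text{after }\theta_1^4&\text{then }\theta_0&\text{then }\theta_1\\\hline
0&(73,56,28)&(275,185,84)&(830,735,359)\\
1&(84,73,36)&(325,230,109)&(1015,880,434)
\end{array}
\]
Thus $\Theta(0)$ consists of $2^{359}$ words of length $1565$, and $\Theta(1)$ of $2^{434}$ words of length $1895$. Both $359/1565$ and $434/1895$ exceed $0.229$.

Take the longest prefix $u$ of $\mathbf w$ whose images have length at most $n$. These images have length greater than $n-1895$, so there are at least $2^{0.229(n-1895)}$ of them. Each extends to a prefix of length $n$ of a word of $\Theta(\mathbf w)$. By Lemma~\ref{lem:theta}, all these prefixes are abelian $(4-\varepsilon)$-power-free for one $\varepsilon>0$. Since $2^{0.229}>1.172$, the theorem follows.
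\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} shows that $4$ is not the binary abelian repetition threshold, but it does not determine the threshold. Any $\varepsilon$ extracted from our proof would be extremely small.

\begin{problem}
Find a reasonable explicit upper bound for $\ART(2)$ below $4$. Is the threshold the same for words whose only cube is $000$?
\end{problem}

The dimension count behind Lemma~\ref{lem:F} needs three conditions on two parameters. An abelian cube imposes only two, so our method does not answer the following question.

\begin{problem}
Is there an infinite binary word that avoids abelian $4$-powers and contains only finitely many distinct abelian cubes?
\end{problem}

\end{document}
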